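# A gap theorem for multicolour Ramsey numbers of triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r(G;q)$ be the $q$-colour Ramsey number of a fixed hypergraph $G$. We prove that every 3-graph satisfies either $r(G;q)\le 2^{O(q^3\log q)}$ or $r(G;q)\ge 2^{2^{\lfloor q/2\rfloor}}$. The previous upper bounds in the single-exponential case, due to Bradač, Fox and Sudakov, formed an infinite hierarchy $2^{O(q^\ell\log q)}$, with $\ell$ depending on $G$. Our result follows from a theorem, valid in every uniformity, that bounds the effect of iterated substitution on Ramsey numbers. We also show that $r(G;q)=2^{q^{1+o(1)}}$ for every iterated $k$-partite $k$-graph that is not $k$-partite. Finally, the standard examples on levels $\ell\ge2$ of the hierarchy all have Ramsey number $2^{\Theta(q^2\log q)}$.

## 1. Introduction

For a $k$-uniform hypergraph ($k$-graph) $G$, let $r(G;q)$ be the least $N$ such that every $q$-colouring of the $k$-subsets of an $N$-set contains a monochromatic copy of $G$. Throughout, $q\ge2$ and logarithms are binary. Implied constants may depend on the hypergraphs, but never on $q$.

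### Previous results

Axenovich, Gyárfás, Liu and Mubayi [2] began the systematic study of $r(G;q)$ for fixed hypergraphs $G$. They showed that it is at most polynomial when $G$ is $k$-partite, and at least $2^{\Omega(q)}$ otherwise. They asked which 3-graphs have double-exponential growth, and whether the growth rate has other jumps.

Bradač, Fox and Sudakov [3] determined the tower height of $r(G;q)$ for every 3-graph. Call $U\subset V(G)$ *collapsible* if $2\le |U|<v(G)$ and no edge meets $U$ in exactly two vertices. Let $G/U$ be obtained by deleting the edges inside $U$ and identifying $U$ to one vertex. Define classes of 3-graphs as follows.

- $\mathcal U_1$ consists of those with a vertex set that meets every edge exactly once.
- $\mathcal U_\ell$ is the smallest class containing $\mathcal U_{\ell-1}$ and every $G$ with a collapsible set $U$ such that $G/U\in\mathcal U_{\ell-1}$ and $G[U]\in\mathcal U_\ell$.
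- $\mathcal U=\bigcup_\ell\mathcal U_\ell$.

They proved that

$$r(G;q)\le 2^{O(q^\ell\log q)}\quad\text{if }G\in\mathcal U_\ell, \tag{1}$$

$$r(G;q)\ge 2^{2^{\lfloor q/2\rfloor}}\quad\text{if }G\notin\mathcal U. \tag{2}$$

They also showed that the classes $\mathcal U_\ell$ are all distinct, and gave an example with growth $2^{q^{2+o(1)}}$. This left open whether arbitrarily large powers of $q$ occur in the exponent.

### New results

We show that they do not.

**Theorem 1.** *Every $G\in\mathcal U$ satisfies $r(G;q)\le 2^{O(q^3\log q)}$. Hence every 3-graph $G$ satisfies*
$$r(G;q)\le 2^{O(q^3\log q)}\qquad\text{or}\qquad r(G;q)\ge 2^{2^{\lfloor q/2\rfloor}}.$$

For $k$-graphs $H$ and $F$, form $H[F]$ by replacing the vertices of $H$ by disjoint copies of $F$, and each edge of $H$ by all transversals of the corresponding $k$ copies. Let $H^0$ be a single vertex and $H^i=H[H^{i-1}]$. Then $H^i[H^j]=H^{i+j}$.

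**Theorem 2.** *Let $H$ be a $k$-graph with at least two vertices, and let $G$ be a subgraph of $H^\ell$ for some $\ell\ge 1$. There is $C=C(H,\ell)$ such that, with $s=\log(q\cdot r(H;q))$,*

*(a) $\log r(G;q)\le Cq^2s$;*

*(b) $\log r(G;q)\le Cqs^C$.*

The powers of $q$ here do not depend on $H$, $k$ or $\ell$.

A $k$-graph is *iterated $k$-partite* if it is a subgraph of some $H^\ell$ with $H$ a single edge. This class is central in off-diagonal hypergraph Ramsey theory (see [4]), and the exponent in (1) is unbounded even on it. For a single edge, $r(H;q)=k$. So Theorem 2(b) and the lower bound of [2] determine the exponent for the whole class.

**Corollary 3.** *If $G$ is iterated $k$-partite but not $k$-partite, then*
$$2^{\Omega(q)}\le r(G;q)\le 2^{q(\log 2q)^{O(1)}}.$$

Let $\mathrm{St}_t$ be the 3-graph with a centre and $t$ other vertices, whose edges are all the triples containing the centre. Thus $\mathrm{St}_3=K_4^{(3)}-e$. Fix $t\ge3$ and put $G_1=\mathrm{St}_t$. Form $G_{i+1}$ from a vertex $x$ and two disjoint copies of $G_i$, on sets $A$ and $B$, by adding all triples $xab$ with $a\in A$ and $b\in B$. For $t=3$, these are the examples used in [3] to separate the classes: $G_\ell\in\mathcal U_\ell\setminus\mathcal U_{\ell-1}$.

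**Theorem 4.** *For every $\ell\ge2$, $r(G_\ell;q)=2^{\Theta(q^2\log q)}$.*

So the exponents in Theorems 1 and 2(a) are within a factor $O(q)$ of best possible. We do not close this remaining gap.

### Method

The proof of (1) repeatedly passes to a subset on which some colour avoids a smaller hypergraph. We replace avoidance by a weaker property: there is a random set that contains each vertex with reasonable probability, but each copy of the hypergraph with much smaller probability. Unlike having few copies, this property passes to all subsets with no loss.

Embedding one part at a time follows the substitution arguments of [1, 3]. The use of random intersections is related to dependent random choice [6]. Theorem 2(b) also uses the density increment method of Kelley and Meka [8], as developed for matrices and graphs in [5, 7]. The proof of Theorem 2 is self-contained.

## 2. Filters

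Fix a $k$-graph $H$ on $\{1,\dots,h\}$, with $h\ge2$, and a $q$-colouring of the $k$-subsets of a finite set $V$. A *$c$-copy* of $F$ is a set of $v(F)$ vertices spanning a copy of $F$ in colour $c$. A *labelled $c$-copy* of $H$ is a tuple $(v_1,\dots,v_h)$ of distinct vertices such that $i\mapsto v_i$ sends every edge of $H$ to an edge of colour $c$.

**Definition.** Let $W\subseteq V$ be nonempty. An *$(F,a,b)$-filter for colour $c$ on $W$* is a random set $S\subseteq W$ such that

- $\Pr(v\in S)\ge2^{-a}$ for every $v\in W$;
- $\Pr(X\subseteq S)<2^{-b}$ for every $c$-copy $X\subseteq W$ of $F$.

Three facts are immediate.

**(F1)** If $\emptyset\ne W'\subseteq W$, then $S\cap W'$ is a filter on $W'$ with the same parameters. Whenever we shrink $W$, we restrict filters in this way.

**(F2)** If $W$ contains no $c$-copy of $F$, then $S=W$ is an $(F,a,b)$-filter for all $a,b\ge0$.

**(F3)** There is no $(H^0,a,a)$-filter, since every singleton is a $c$-copy of $H^0$.

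The first lemma turns a filter for $H[F]$ into a filter for $F$.

**Lemma 5.** *Let $g_0,\dots,g_h>0$. Let $S\subseteq W$ be a random set with $\Pr(X\subseteq S)<2^{-g_h}$ for every $c$-copy $X$ of $H[F]$. Choose $v_1,\dots,v_h\in W$ uniformly, independently of each other and of $S$. Suppose that*
$$\Pr\big((v_1,\dots,v_h)\text{ is a labelled $c$-copy of $H$ inside }S\big)\ge2^{-g_0}.$$
*Then for some $0\le j<h$, colour $c$ has an $(F,g_j+1,g_{j+1})$-filter on a set $W'\subseteq W$ with $|W'|\ge2^{-g_j-1}|W|$.*

*Proof.* For $c$-copies $X_1,\dots,X_j\subseteq W$ of $F$, let $\mathcal E(X_1,\dots,X_j)$ be the event that every tuple in
$$X_1\times\dots\times X_j\times\{v_{j+1}\}\times\dots\times\{v_h\}$$
is a labelled $c$-copy of $H$ inside $S$. Take the largest $j\le h$ for which some $X_1,\dots,X_j$ make this event have probability at least $2^{-g_j}$, and fix these sets. By hypothesis, $j=0$ qualifies.

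If $j=h$, the sets $X_i$ are pairwise disjoint, because labelled copies have distinct entries. Their union is then a $c$-copy of $H[F]$ that lies in $S$ with probability at least $2^{-g_h}$, a contradiction. So $j<h$.

Let $S'$ be the set of $v\in W$ for which $\mathcal E(X_1,\dots,X_j)$ holds when $v_{j+1}$ is replaced by $v$. This is a random set determined by $S,v_{j+2},\dots,v_h$. The average of $\Pr(v\in S')$ over $v\in W$ is at least $2^{-g_j}$. Hence
$$W'=\{v\in W:\Pr(v\in S')\ge2^{-g_j-1}\}$$
has size at least $2^{-g_j-1}|W|$. For every $c$-copy $X\subseteq W$ of $F$, the maximality of $j$ gives
$$\Pr(X\subseteq S')=\Pr\big(\mathcal E(X_1,\dots,X_j,X)\big)<2^{-g_{j+1}}.$$
So $S'\cap W'$ is the required filter. ∎

To apply Lemma 5, we need a colour whose filter retains many copies of $H$. Put
$$R=r(H;q),\qquad \sigma=\lceil\log(4qR^h)\rceil=O(s).$$
Suppose each colour $c$ has a random set $S_c\subseteq W$ and a number $a_c$ with $\Pr(v\in S_c)\ge2^{-a_c}$ for all $v\in W$. Call a tuple in $W^h$ *$c$-bad* if the probability that all its entries lie in $S_c$ is less than $2^{-ha_c-\sigma}$. Restriction as in (F1) does not change whether a remaining tuple is $c$-bad.

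Call a nonempty set $W'\subseteq W$ *clean* if at most $\frac12R^{-h}|W'|^h$ tuples in $(W')^h$ are $c$-bad for some $c$.

**Lemma 6.** *There is a clean set $W'\subseteq W$ with $|W'|\ge2^{-1-\sum_ca_c}|W|$.*

*Proof.* Sample the sets $S_c$ independently. Put $T=\bigcap_cS_c$ and $T_c=\bigcap_{d\ne c}S_d$. Conditioning on $T_c$ and applying Jensen's inequality gives
$$\mathbb E|T|^h\ge2^{-ha_c}\,\mathbb E|T_c|^h.$$
Since $S_c$ is independent of $T_c$, the expected number of $c$-bad tuples in $T^h$ is at most
$$2^{-ha_c-\sigma}\,\mathbb E|T_c|^h\le2^{-\sigma}\,\mathbb E|T|^h.$$
Let $B$ count the tuples in $T^h$ that are bad for some colour. Then $\mathbb EB\le\frac14R^{-h}\,\mathbb E|T|^h$, so
$$\mathbb E\big(|T|^h-2R^hB\big)\ge\tfrac12\mathbb E|T|^h\ge\tfrac12\big(2^{-\sum_ca_c}|W|\big)^h.$$
Take $W'$ to be an outcome of $T$ for which $|T|^h-2R^hB$ is at least the right-hand side. ∎

The samples in this proof serve only to choose $W'$. On $W'$ we keep the original distributions $S_c$, restricted as in (F1), so no filter is weakened.

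We now fix the parameters. Given a constant $\lambda\ge0$, define polynomials $\psi_i$ recursively. Let $\psi_0(a)=a$, and for $i\ge1$ put
$$g_0=(h+2)a,\qquad g_{j+1}=\psi_{i-1}(g_j+1),\qquad \psi_i(a)=g_h+\lambda a^3. \tag{3}$$
Each $\psi_i$ has nonnegative coefficients independent of $q$, and $\psi_i(a)\ge a$ for $a\ge0$. If $\lambda=0$, each $\psi_i$ has degree one.

**Lemma 7.** *Suppose each colour $c$ has an $(H^{i_c},\,a_c,\,\psi_{i_c}(a_c)-\lambda a_c^3)$-filter $S_c$ on $W$, where $i_c\ge1$ and $a_c\ge\sigma$. Suppose also that $W$ is clean and $|W|\ge R$.*

*Then there are a colour $c$ and a number $a'$ with $a_c\le a'\le\psi_{i_c}(a_c)$ such that $c$ has an $(H^{i_c-1},\,a',\,\psi_{i_c-1}(a'))$-filter on a subset of $W$ of size at least $2^{-a'}|W|$. In particular, $i_c\ge2$.*

*Proof.* Every $R$-subset of $W$ contains a monochromatic copy of $H$. By double counting, the number of monochromatic labelled copies is at least
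$$\binom{|W|}h\Big/\binom Rh\ge R^{-h}|W|^h.$$
As $W$ is clean, some colour $c$ has at least $R^{-h}|W|^h/(2q)\ge2^{-\sigma}|W|^h$ labelled $c$-copies that are not $c$-bad. For $S=S_c$, the probability in Lemma 5 is therefore at least
$$2^{-ha_c-2\sigma}\ge2^{-(h+2)a_c}.$$
Apply Lemma 5 with $F=H^{i_c-1}$ and the numbers $g_j$ from (3) for $i=i_c$ and $a=a_c$. Set $a'=g_j+1$. Then $g_{j+1}=\psi_{i_c-1}(a')$ and $a_c\le a'\le g_h\le\psi_{i_c}(a_c)$. The last assertion follows from (F3). ∎

## 3. The gap theorem

**Proof of Theorem 2(a).** Suppose the colouring of $V$ has no monochromatic $H^\ell$. Take $\lambda=0$.

We maintain a nonempty set $W$. For each colour $c$ we also maintain a *level* $i_c\ge1$, a *scale* $a_c\ge\sigma$, and an $(H^{i_c},a_c,\psi_{i_c}(a_c))$-filter on $W$. By (F2), we can start with $W=V$, $i_c=\ell$ and $a_c=\sigma$.

Repeat the following round.

1. Replace $W$ by the clean subset from Lemma 6.
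2. If $|W|<R$, stop.
3. Otherwise apply Lemma 7. Pass to the subset it gives, and give the chosen colour its new filter, with level $i_c-1$ and scale $a'$.

Every round but the last lowers a level, and levels stay positive. So there are at most $q\ell$ rounds. The scale of a colour changes only when its own level drops. Hence every scale is at most
$$M=\psi_1(\psi_2(\cdots\psi_\ell(\sigma)\cdots)), \tag{4}$$
and $M=O(\sigma)$ because $\lambda=0$. Each round decreases $\log|W|$ by at most $1+(q+1)M$. Therefore
$$\log|V|\le\log R+q\ell\big(1+(q+1)M\big)=O(q^2s).\qquad∎$$

**Proof of Theorem 1.** Fix $t\ge3$. We show by induction on $v(G)$ that every $G\in\mathcal U$ with at most $t$ vertices is a subgraph of some $(\mathrm{St}_t)^\ell$.

If $G\in\mathcal U_1$, take a set meeting every edge exactly once. Map it injectively into the central part of $\mathrm{St}_t[\mathrm{St}_t]$, and map the remaining vertices into distinct noncentral parts. This embeds $G$.

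Otherwise $G$ has a collapsible set $U$ for which $J=G/U$ and $F=G[U]$ lie in $\mathcal U$. Both have fewer vertices than $G$, so $J\subseteq(\mathrm{St}_t)^i$ and $F\subseteq(\mathrm{St}_t)^j$ for some $i,j$. Then $G\subseteq J[F]\subseteq(\mathrm{St}_t)^{i+j}$.

Applying the Erdős–Szekeres bound in the link of one vertex gives
$$r(\mathrm{St}_t;q)\le1+r(K_t;q)\le1+q^{tq}.$$
So Theorem 2(a) applies with $s=O(q\log q)$, and gives $\log r(G;q)=O(q^3\log q)$. The dichotomy follows from (2). ∎

## 4. A bound linear in the number of colours

Lemma 6 costs about $\sum_ca_c$ in every round. To prove Theorem 2(b), we instead reach a clean set by steps that each increase the density of one filter. The next lemma is a variant of results in [5, 7, 8], and its proof uses their sifting and positivity arguments.

**Lemma 8.** *For every $h\ge2$ there are $\kappa\in(0,1)$ and $A\ge1$ with the following property. Let $p\ge1$ be an integer and let $a\ge1$. Let $S\subseteq W$ be a random set with $\Pr(v\in S)\ge\varepsilon\ge2^{-a}$ for all $v\in W$. Then one of the following holds.*

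*(i) All but a $2^{-p}$ fraction of the tuples in $W^h$ lie inside $S$ with probability at least $\varepsilon^h/2$.*

*(ii) There are $W'\subseteq W$ with $|W'|\ge2^{-Apa}|W|$ and a random set $S'\subseteq W'$ such that, for all $v\in W'$ and $X\subseteq W'$,*
$$\Pr(v\in S')\ge(1+\kappa)\varepsilon,\qquad \Pr(X\subseteq S')\le2^{Apa}\Pr(X\subseteq S).$$

*Proof.* By deleting vertices from $S$ independently with suitable probabilities, we may assume $\Pr(v\in S)=\varepsilon$ for every $v$. Either conclusion for the smaller set implies the same conclusion for the original one.

Write $S=S_\omega$, with $\omega$ in a finite probability space. Put $f_v(\omega)=\varepsilon^{-1}\mathbf 1[v\in S_\omega]$, so that $\mathbb E_\omega f_v=1$. Inner products are expectations over $\omega$. Set
$$\theta=(12h)^{-2},\qquad\kappa=\theta/2,\qquad d=2(p+h),\qquad n=d/\theta.$$
For independent uniform $v_i\in W$ and independent samples $\omega_j$, define
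$$\Gamma_m=\mathbb E\prod_{i=1}^m\prod_{j=1}^nf_{v_i}(\omega_j).$$

*Case 1: $\Gamma_m>(1+\theta)^{mn}$ for some $1\le m\le2h$.*

Order the $mn$ events $v_i\in S_{\omega_j}$ arbitrarily. Let $P_u$ be the probability that the first $u$ of them hold, with $P_0=1$. Take the least $u$ with $P_u>((1+\theta)\varepsilon)^u$. Then $P_u>(1+\theta)\varepsilon P_{u-1}$ and $P_u\ge\varepsilon^{mn}$. Thus
$$P_u-(1+\kappa)\varepsilon P_{u-1}\ge\tau:=\tfrac\theta4\varepsilon^{mn}.$$

Suppose the $u$th event is $v_i\in S_{\omega_j}$. No earlier event involves both $v_i$ and $\omega_j$. So, once all other variables are fixed, the first $u-1$ events say exactly that $v_i\in U$ and $\omega_j\in E$, for some possibly empty set $U$ and event $E$. By averaging, some such $U$ and $E$ satisfy
$$\frac1{|W|}\sum_{v\in U}\Big(\Pr(E\cap\{v\in S\})-(1+\kappa)\varepsilon\Pr(E)\Big)\ge\tau.$$
Let $W'$ consist of the vertices whose summand is positive. Every summand is at most $\Pr(E)$, so both $|W'|/|W|$ and $\Pr(E)$ are at least $\tau$. Also $\tau\ge2^{-Apa}$ for a suitable $A=A(h)$. Then $S\cap W'$, conditioned on $E$, satisfies (ii).

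*Case 2: $\Gamma_m\le(1+\theta)^{mn}$ for all $1\le m\le2h$.*

For independent uniform $v,w\in W$, put $Z=\langle f_v-1,f_w-1\rangle=\langle f_v,f_w\rangle-1$. All moments of $Z$ are nonnegative, since
$$\mathbb EZ^j=\mathbb E_{\omega_1,\dots,\omega_j}\Big(\mathbb E_v\prod_{i=1}^j(f_v(\omega_i)-1)\Big)^2.$$
Hence
$$\theta^{-d}\,\mathbb EZ^d\le\binom nd\mathbb EZ^d\le\mathbb E(1+Z)^n=\Gamma_2\le e^{2d}.$$

Fix $1\le j<h$. Let $\phi_j=f_{v_1}\cdots f_{v_j}$, and let $\phi_j'$ be the same product for an independent choice of vertices. We have $\langle\phi_j,\phi_j'\rangle\ge0$ and $\mathbb E\langle\phi_j,\phi_j'\rangle^n=\Gamma_{2j}$. As $d\le n$, it follows that $\mathbb E\langle\phi_j,\phi_j'\rangle^d\le(1+\theta)^{2jd}$.

Expanding the $d$th power and applying Cauchy–Schwarz in $(\omega_1,\dots,\omega_d)$ gives
$$\mathbb E\langle\phi_j,f_{v_{j+1}}-1\rangle^d\le\big(\mathbb E\langle\phi_j,\phi_j'\rangle^d\big)^{1/2}\big(\mathbb EZ^d\big)^{1/2}\le\big((1+\theta)^he\sqrt\theta\big)^d\le(4h)^{-d}.$$
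Since $d$ is even, Markov's inequality applies. Outside a fraction $h2^{-d}\le2^{-p}$ of the tuples $(v_1,\dots,v_h)$, we get $|\langle\phi_j,f_{v_{j+1}}-1\rangle|\le1/(2h)$ for all $j<h$. For these tuples,
$$\varepsilon^{-h}\Pr(v_1,\dots,v_h\in S)=1+\sum_{j=1}^{h-1}\langle\phi_j,f_{v_{j+1}}-1\rangle\ge\tfrac12.$$
This is (i). ∎

**Proof of Theorem 2(b).** Suppose again that $V$ has no monochromatic $H^\ell$. Use (3) with $\lambda=A/\kappa$. The number $M$ in (4) is now $\sigma^{O(1)}$.

We maintain a nonempty set $W$. Each colour has a level $i_c\ge1$, a scale $a_c\in[\sigma,M]$, and a counter $m_c\ge0$. It also has an
$$(H^{i_c},\ a_c,\ \psi_{i_c}(a_c)-m_cAa_c^2)\text{-filter }S_c$$
on $W$ that contains every vertex with probability at least $\varepsilon_c=(1+\kappa)^{m_c}2^{-a_c}$. Initially $W=V$, $S_c=V$, $i_c=\ell$, $a_c=\sigma$ and $m_c=0$.

Since $\varepsilon_c\le1$ and $\log(1+\kappa)\ge\kappa$, we always have
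$$m_c\le a_c/\kappa,\qquad\text{and so}\qquad m_cAa_c^2\le\lambda a_c^3. \tag{5}$$

While $|W|\ge R$, apply Lemma 8 to each $S_c$, with $p=\sigma$, $a=a_c$ and $\varepsilon=\varepsilon_c$.

- If (ii) holds for some $c$, pass to $W'$, replace $S_c$ by $S'$, and increase $m_c$ by one. As $\sigma\le a_c$, the invariant is preserved, and $\log|W|$ drops by at most $Aa_c^2$.
- Otherwise (i) holds for every $c$. Since $\varepsilon_c^h/2\ge2^{-ha_c-\sigma}$, at most a fraction $q2^{-\sigma}\le R^{-h}/4$ of the tuples are bad for some colour. So $W$ is clean, and Lemma 7 applies by (5). Pass to the subset it gives. Update the filter, level and scale of the chosen colour, and reset its counter to zero. Here $\log|W|$ drops by at most $M$.

Each colour visits at most $\ell$ levels. By (5), it takes finitely many steps on each level, and these steps decrease $\log|W|$ by at most $\lambda M^3+M$ in total. So the process stops, and
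$$\log|V|\le\log R+q\ell(\lambda M^3+M)\le q\,s^{O(1)}.\qquad∎$$

## 5. Proof of Theorem 4

### Upper bound

Put
$$f=v(G_\ell),\qquad m=2f\ell q,\qquad b=\lceil(tq+m)\log(2q)\rceil+1,\qquad N=2^{2\ell qb}.$$
Then $\log N=O(q^2\log q)$ and $N^f=2^{bm}$. Suppose a $q$-colouring on $N$ vertices has no monochromatic $G_\ell$.

The *rank* of colour $c$ on a set $W$ is the least $i\ge1$ such that $W$ contains no $c$-copy of $G_i$. Ranks lie in $\{1,\dots,\ell\}$ and do not increase on passing to subsets.

**Claim.** *Every $W$ with $|W|\ge2^{2b}$ has a subset of size at least $2^{-2b}|W|$ on which some rank is smaller.*

The claim can be applied $\ell q$ times in succession, whereas the ranks can drop at most $(\ell-1)q$ times. So it gives the required contradiction.

To prove it, fix $x\in W$ and give each pair $yz$ in $W\setminus\{x\}$ the colour of $xyz$. In this graph colouring, the colours of rank 1 on $W$ contain no $K_t$.

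Start with $Y=W\setminus\{x\}$ and choose a most frequent colour $c$ on the pairs of $Y$. Its graph has average degree at least $(|Y|-1)/q\ge|Y|/(2q)$. If $c$ has rank 1 on $W$, replace $Y$ by a largest $c$-neighbourhood in $Y$, and repeat. No colour is used for $t-1$ replacements, as that would produce a $K_t$ in that colour. All the sets involved have size at least $(2q)^{-tq}|W|\ge2$. We therefore reach a set $Y$ of at least this size for which the chosen colour $c$ has rank $i\ge2$ on $W$. Let $D$ be the graph of colour $c$ on $Y$.

Suppose some $c$-copy $X\subseteq Y$ of $G_{i-1}$ has at least $2^{-b}|Y|$ common neighbours in $D$. This common neighbourhood contains no $c$-copy of $G_{i-1}$, since such a copy would form $G_i$ together with $X$ and $x$. Its size is at least $2^{-2b}|W|$, so we are done.

Otherwise we use dependent random choice. Let $U$ be the common neighbourhood in $D$ of $m$ independent uniform vertices of $Y$. By convexity, $\mathbb E|U|\ge(2q)^{-m}|Y|$. The expected number of $c$-copies of $G_{i-1}$ in $U$ is at most $N^f2^{-bm}=1$. Delete one vertex from each such copy. For some outcome, this leaves a set with no $c$-copy of $G_{i-1}$ and with size at least
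$$(2q)^{-m-tq}|W|-1\ge2^{1-b}|W|-1\ge2^{-b}|W|.$$
This proves the claim.

### Lower bound

It suffices to treat $G_2$ with $t=3$. We use a product colouring, as in [3]. Let $p=\lfloor q/3\rfloor$ and $n=r(\mathrm{St}_3;p)-1$. Fix a $p$-colouring $\chi$ of the triples of $[n]$ with no monochromatic $\mathrm{St}_3$.

Given three distinct words in $[n]^p$, let $j$ be the first coordinate in which they do not all agree.

- If their $j$th letters are distinct, give the triple the $\chi$-colour of those letters.
- Otherwise give it the new colour $(j,+)$ if the repeated letter is the larger one, and $(j,-)$ if it is the smaller one.

This uses at most $3p\le q$ colours.

A colour of $\chi$ contains no $\mathrm{St}_3$, and hence no $G_2$. Indeed, given a copy, consider the first coordinate in which its four words do not all agree. In this coordinate, the letters of each edge are all equal or all distinct. Some noncentral vertex differs there from the centre, which forces all four letters to be distinct. They form a monochromatic $\mathrm{St}_3$ under $\chi$, a contradiction.

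Now suppose $G_2$, with parts $\{x\},A,B$, appears in colour $(j,+)$. Both $A$ and $B$ contain an edge, so the $j$th letter is nonconstant on each. Choose $y\in A$ with $y_j\ne x_j$. For every $z\in B$, the colour of $xyz$ forces $z_j=\max(x_j,y_j)$. So the $j$th letter is constant on $B$, a contradiction. The colour $(j,-)$ is symmetric.

Thus $r(G_2;q)>n^p$. It is proved in [2] that $r(\mathrm{St}_3;4u)\ge r(K_3;u)$ for $u\ge2$. So, for $q\ge24$,
$$r(G_2;q)>\big(r(K_3;\lfloor q/12\rfloor)-1\big)^{\lfloor q/3\rfloor}.$$
The classical bound $r(K_3;u)>2^u$ already gives $2^{\Omega(q^2)}$. The recent bound $r(K_3;u)\ge u^{\Omega(u)}$ of OpenAI [9] gives $2^{\Omega(q^2\log q)}$, as required. ∎

## 6. The remaining question

By Theorems 1 and 4,
$$2\le\sup_{G\in\mathcal U}\ \limsup_{q\to\infty}\frac{\log\log r(G;q)}{\log q}\le3.$$
We conjecture that the supremum is 2. This would follow if the bound in Theorem 2 could be improved to $qs(\log qs)^{O(1)}$.

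## References

1. N. Alon, J. Pach and J. Solymosi, *Ramsey-type theorems with forbidden subgraphs*, Combinatorica 21 (2001), 155–170.
2. M. Axenovich, A. Gyárfás, H. Liu and D. Mubayi, *Multicolor Ramsey numbers for triple systems*, arXiv:1302.5304.
3. D. Bradač, J. Fox and B. Sudakov, *The growth rate of multicolor Ramsey numbers of 3-graphs*, arXiv:2312.13965.
4. D. Conlon, X. He, J. Nie and L. Post, *New bounds for off-diagonal hypergraph Ramsey numbers*, arXiv:2610.14829.
5. Y. Filmus, H. Hatami, K. Hosseini and E. Kelman, *Sparse graph counting and Kelley–Meka bounds for binary systems*, arXiv:2311.12248.
6. J. Fox and B. Sudakov, *Dependent random choice*, Random Structures & Algorithms 38 (2011), 68–99.
7. Z. Kelley, S. Lovett and R. Meka, *Explicit separations between randomized and deterministic Number-on-Forehead communication*, STOC 2024.
8. Z. Kelley and R. Meka, *Strong bounds for 3-progressions*, FOCS 2023.
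9. OpenAI, *Ten advances in mathematics and theoretical computer science*, 2026.
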